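\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\title{Reciprocal pairs of graphs and permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph and a group of its automorphisms form a reciprocal pair if their orbital chromatic polynomial is, up to sign, the cycle polynomial of the group evaluated at $-x$. Cameron and Semeraro asked for all such pairs. We describe a family which contains the known examples and also pairs which are not products of them. We prove that there are no other reciprocal pairs if the graph is bipartite, is complete multipartite or has no induced $K_{2,3}$, if the group is nilpotent, transitive or generated by transpositions, or if the graph is connected and the group satisfies a parity condition. This answers two questions of Cameron and Semeraro. The classification without any hypothesis remains open.
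\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Many counting polynomials count something else at negative integers. The classical instance is Stanley's theorem that the chromatic polynomial at $-1$ gives, up to sign, the number of acyclic orientations \cite{St}. P.~J.~Cameron and J.~Semeraro \cite{CS} looked for a relation of this kind for the cycle polynomial of a permutation group $G$, which counts the orbits of $G$ on colourings. They found that its values at negative integers sometimes count the orbits on the proper colourings of a $G$-invariant graph $\Gamma$. In this case they called $(\Gamma,G)$ a reciprocal pair, and they posed the problem of finding all such pairs. They solved it for complete graphs, edgeless graphs and trees, and asked what happens for complete multipartite graphs and for forests of stars. K.~Campbell \cite{Ca} found a further family, the $k$-stars, and conjectured a list of reciprocal pairs.

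Here we define a family of pairs which we call standard. We show that they are reciprocal, and that in several large classes they are the only reciprocal pairs. These classes include all bipartite graphs, all complete multipartite graphs and all chordal graphs, with arbitrary groups. In particular, both questions from \cite{CS} are settled. We do not prove that every reciprocal pair is standard. What remains open is stated in Section~\ref{sec:examples}.

The proofs have two ingredients. First, we split both polynomials into levels indexed by the cosets of the subgroup generated by the transpositions of $G$, and compare the levels. Second, a reciprocal pair has exactly one orbit of acyclic orientations without odd automorphisms, and this restricts the graph severely.

Section~\ref{sec:polynomials} introduces the two polynomials and computes their values at $-1$. Section~\ref{sec:pairs} reviews what is known about reciprocal pairs. Levels and standard pairs are defined in Section~\ref{sec:levels}, where we also state the conjectural classification. In Section~\ref{sec:balanced} we prove an inequality between the two polynomials whose cases of equality are the standard pairs. Sections~\ref{sec:heavy}, \ref{sec:multipartite} and~\ref{sec:parity} reduce the classification, in the classes mentioned, to this inequality. The last of them also determines, without any hypothesis, the pairs which are reciprocal on every level. Section~\ref{sec:examples} contains examples.

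\section{Orbital chromatic polynomial and cycle polynomial}\label{sec:polynomials}

A \emph{pair} $(\Gamma,G)$ consists of a finite simple graph $\Gamma$ with $n$ vertices and a group $G$ of automorphisms of $\Gamma$. For $g\in G$, let $c(g)$ be the number of cycles of $g$ on the vertices, so that $\sgn(g)=(-1)^{n-c(g)}$. The \emph{cycle polynomial} of $G$ is
$$
F_G(x)=\sum_{g\in G}x^{c(g)}.
$$
Let $\Gamma/g$ be the graph obtained by shrinking each cycle of $g$ to a vertex, an edge inside a cycle becoming a loop. Its chromatic polynomial $P_{\Gamma/g}(x)$ counts the proper colourings of $\Gamma$ with $x$ colours which are fixed by $g$. The \emph{orbital chromatic polynomial} (\cite{CJR}, normalized as in \cite{CS}) is
$$
P_{\Gamma,G}(x)=\sum_{g\in G}P_{\Gamma/g}(x).
$$
We shall work with
$$
N(x)=\frac{P_{\Gamma,G}(x)}{|G|},\qquad
E(x)=\frac{(-1)^nF_G(-x)}{|G|}=\frac1{|G|}\sum_{g\in G}\sgn(g)\,x^{c(g)}.
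$$
For a positive integer $x$, the value $N(x)$ is the number of $G$-orbits on proper colourings with $x$ colours.

An acyclic orientation of $\Gamma$ is called \emph{even} if its stabilizer in $G$ contains no odd permutation. The following lemma is a special case of Jochemko's reciprocity theorem \cite{Jo}; see also Hanlon \cite{Ha}. We include the short proof.

\begin{lemma}\label{lem:minusone}
The number of $G$-orbits of even acyclic orientations is $(-1)^nN(-1)$.
\end{lemma}

\begin{proof}
Consider an acyclic orientation fixed by $g$. The length of a longest directed path ending at a vertex is constant on the cycles of $g$ and increases strictly along every arc. So $\Gamma/g$ has no loop and inherits an acyclic orientation. Conversely, an acyclic orientation of $\Gamma/g$ pulls back to one of $\Gamma$ which is fixed by $g$. By \cite{St}, the number of acyclic orientations fixed by $g$ is therefore $a(g)=(-1)^{c(g)}P_{\Gamma/g}(-1)$. Hence
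$$
(-1)^nN(-1)=\frac1{|G|}\sum_{g\in G}\sgn(g)\,a(g).
$$
An orbit of acyclic orientations contributes $1$ to the right-hand side if $\sgn$ is trivial on its stabilizers, and $0$ otherwise.
\end{proof}

\section{Reciprocity}\label{sec:pairs}

\begin{definition}[\cite{CS}]
The pair $(\Gamma,G)$ is \emph{reciprocal} if $P_{\Gamma,G}(x)=(-1)^nF_G(-x)$, that is, if $N=E$.
\end{definition}

The following pairs were shown in \cite{CS} to be reciprocal:
\begin{enumerate}
\item[1)] an edgeless graph with a group of even permutations;
\item[2)] the complete graph $K_n$ with $S_n$;
\item[3)] the $4$-cycle with the dihedral group of order $8$;
\item[4)] the star $K_{1,2r}$ with $S_2\wr K$, where $K\subset S_r$;
\item[5)] the join of $K_k$ and $k+1$ independent vertices, with $S_k\times S_{k+1}$.
\end{enumerate}
It was also shown there that 4) gives all reciprocal pairs in which $\Gamma$ is a tree with at least three vertices. Moreover, reciprocity is preserved by direct products and by wreath products with a group of even permutations; in both cases one takes the disjoint union of the graphs. Two questions were left open. Which other complete multipartite graphs occur in reciprocal pairs? Does every reciprocal pair on a forest of stars arise from stars by these two products?

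Campbell \cite{Ca} extended 4) and 5) to the $k$-stars, which are joins of $K_k$ with edgeless graphs. Her search for further pairs produced only products of $k$-stars and the pairs 1)--3).

We recall the structure which the transpositions impose on a pair (cf.\ \cite[Section~3]{CS}). Let $T$ be the normal subgroup of $G$ generated by its transpositions. We call the orbits of $T$ on the vertices \emph{blocks}. The group $T$ is the product of the symmetric groups of the blocks. Therefore a block induces a complete or an edgeless graph, and two blocks are joined by all possible edges or by none. If they are joined, they are called \emph{adjacent}.

A block is \emph{null} if it is edgeless and has at least two vertices. All other blocks, including those with one vertex, are \emph{complete}. For a block $B$, let $d(B)$ be the number of vertices outside $B$ which are adjacent to $B$.

An acyclic orientation is \emph{separated} if no transposition in $G$ fixes it. An even orientation is separated. Every acyclic orientation is induced by a linear order of the vertices. It is separated if and only if, in this order, there is a neighbour of $B$ between any two vertices of a null block $B$.

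\begin{lemma}\label{lem:tests}
Let $(\Gamma,G)$ be reciprocal.
\begin{enumerate}
\item[{\rm a)}] The even acyclic orientations form exactly one $G$-orbit.
\item[{\rm b)}] Every null block $B$ satisfies $d(B)\ge |B|-1$.
\item[{\rm c)}] One has
\begin{equation}\label{eq:edges}
\sum_{\{B,B'\}\ \mathrm{adjacent}}|B|\,|B'|=\sum_{B\ \mathrm{null}}|B|\,(|B|-1).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(-1)^nE(-1)=1$, part a) follows from Lemma~\ref{lem:minusone}. In particular a separated orientation exists, and this gives b).

Part c) is \cite[Lemma~3.1]{CS}. Let $m$ be the number of edges, $t$ the number of transpositions in $G$, and $t_0$ the number of those which exchange non-adjacent vertices. The coefficients of $x^{n-1}$ in $|G|N$ and in $|G|E$ are $t_0-m$ and $-t$. So $m=t+t_0$. Subtracting the edges inside complete blocks from both sides gives (\ref{eq:edges}).
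\end{proof}

\section{Levels and standard pairs}\label{sec:levels}

The group $H=G/T$ acts faithfully on the set of blocks. We call its elements, regarded as cosets of $T$, \emph{levels}. (A splitting of this kind, under the same name, is used in \cite{EG} for orbifold invariants of semidirect products.) One has
$$
N=\frac1{|H|}\sum_{h\in H}N_h,\qquad E=\frac1{|H|}\sum_{h\in H}E_h,
$$
where
$$
N_h(x)=\frac1{|T|}\sum_{g\in h}P_{\Gamma/g}(x),\qquad
E_h(x)=\frac1{|T|}\sum_{g\in h}\sgn(g)\,x^{c(g)}.
$$
Let $\varepsilon(h)$ be the sign of the permutation which $h$ induces on the blocks of odd size. We say that $G$ satisfies the \emph{parity condition} if $\varepsilon(h)=1$ for all $h\in H$.

Fix a set of $x$ colours. Let $\cA$ be the set of all ways to assign to each block $B$ a set of $|B|$ colours. Let $\cC$ be the set of $T$-orbits of proper colourings. An element of $\cC$ assigns a set of $|B|$ colours to each complete block $B$ and a multiset of $|B|$ colours to each null block $B$, so that adjacent blocks have no colour in common. The group $H$ acts on $\cA$ and on $\cC$. We write $\fix_X(h)$ for the number of fixed points of $h$ on a set $X$.

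\begin{lemma}\label{lem:levels}
One has $N_h(x)=\fix_{\cC}(h)$ and
\begin{equation}\label{eq:Eh}
E_h(x)=\varepsilon(h)\fix_{\cA}(h)=\varepsilon(h)\prod_Z\binom{x}{b_Z}.
\end{equation}
Here $Z$ runs over the cycles of $h$ on the blocks, and $b_Z$ is the size of the blocks in $Z$.
\end{lemma}

\begin{proof}
Let $f$ be a proper colouring. The number of $g\in h$ fixing $f$ is the order of the stabilizer of $f$ in $T$ if $h$ fixes the orbit $Tf$, and is $0$ otherwise. Summing over $f$ gives the first equation.

Let $Z$ be a cycle of $\ell$ blocks of size $b$, and let $B$ be one of them. For $g\in h$, the number $c$ of cycles of $g$ on the union of these blocks is the number of cycles of $g^\ell$ on $B$. The sign of $g$ on this union is $(-1)^{(\ell-1)b}(-1)^{b-c}$. If $g$ is chosen uniformly in $h$, then $g^\ell|_B$ is uniformly distributed in the symmetric group of $B$, independently for different $Z$. Since
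$$
\frac1{b!}\sum_{\sigma\in S_b}\sgn(\sigma)\,x^{c(\sigma)}=\binom xb ,
$$
the cycle $Z$ contributes the factor $(-1)^{(\ell-1)b}\binom xb$. The product of these signs is $\varepsilon(h)$.
\end{proof}

We call a connected component of $\Gamma$ a \emph{$k$-star} if it consists of a complete block of size $k\ge1$ and $r\ge0$ null blocks of size $k+1$, each of which is adjacent to the complete block only. We call it a \emph{square} if it consists of two adjacent null blocks of size $2$. The \emph{flip} of a square is the permutation of the set of all blocks which exchanges these two blocks and fixes the others.

\begin{definition}
The pair $(\Gamma,G)$ is \emph{standard} if
\begin{enumerate}
\item[(S1)] every component of $\Gamma$ is a square or a $k$-star, where $k$ and $r$ may depend on the component;
\item[(S2)] $H$ contains the flip of every square;
\item[(S3)] $G$ satisfies the parity condition.
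\end{enumerate}
\end{definition}

\begin{remark}\label{rem:construction}
All standard pairs are obtained as follows. Take a graph with a partition into blocks as in (S1). Take a group $H$ of permutations of the blocks which preserves their sizes, types and adjacency, contains all flips, and has $\varepsilon=1$. Let $G$ consist of all permutations of the vertices which induce an element of $H$. A transposition in $G$ preserves each block, since otherwise it would exchange two blocks of size one and have $\varepsilon=-1$. So the chosen blocks are the blocks of $G$. The pairs 1)--5) of Section~\ref{sec:pairs} are standard.
\end{remark}

\begin{conjecture}\label{conj}
A pair is reciprocal if and only if it is standard.
\end{conjecture}

The next section proves that standard pairs are reciprocal. The three sections after it prove the converse in the classes named in the abstract.

\section{Balanced pairs}\label{sec:balanced}

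We call a pair \emph{balanced} if no two complete blocks are adjacent, and every null block $B$ which does not lie in a square is adjacent to complete blocks only and satisfies $d(B)=|B|-1$. Standard pairs are balanced.

\begin{theorem}\label{thm:balanced}
If $(\Gamma,G)$ is balanced, then $N(x)\ge E(x)$ for every integer $x\ge n$. Equality holds if and only if the pair is standard. In particular, every standard pair is reciprocal.
\end{theorem}

\begin{proof}
Write $\cA=\cA'\times\cA''$ and $\cC=\cC'\times\cC''$, where the second factors belong to the squares and the first factors to the other components. We shall prove that
\begin{equation}\label{eq:chain}
N(x)=|(\cC'\times\cC'')/H|\ \ge\ |(\cA'\times\cC'')/H|\ \ge\ |(\cA'\times\cA'')/H|\ \ge\ E(x),
\end{equation}
and that equality in the three places is equivalent to (S1), (S2) and (S3) respectively.

\emph{The first inequality.} To construct an element of $\cC'$ fixed by $h$, first choose the sets of colours of the complete blocks, constant along the cycles of $h$. There is no further restriction, because complete blocks are not adjacent. Now consider a cycle of null blocks of size $b$. The same colours are forbidden for all blocks of this cycle, and their number $j$ is at most $b-1$. So the number of possible multisets for this cycle is
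$$
\binom{x-j+b-1}{b}\ge\binom xb .
$$
It follows that $\fix_{\cC'}(h)\ge\fix_{\cA'}(h)$ on every level. The orbit-counting lemma gives the first inequality.

If (S1) holds, then always $j=b-1$, and so
\begin{equation}\label{eq:stars}
\fix_{\cC'}(h)=\fix_{\cA'}(h)\quad\mbox{for all } h\in H.
\end{equation}
If (S1) fails, some null block is adjacent to two complete blocks. These can be given a common colour, and then $j<b-1$. Hence $|\cC'|>|\cA'|$. Since $\cC''$ is not empty, the level $1$ makes the inequality strict.

\emph{The second inequality.} Let $\cA_0$ and $\cC_0$ be the sets belonging to a single square, and put $y=\binom x2$. The set $\cA_0$ has $y^2$ elements, of which the flip fixes $y$. So the flip has $y(y+1)/2$ orbits on $\cA_0$. Distinguishing whether two, one or none of the blocks carry a repeated colour, we get
$$
|\cC_0|=2y+2y(x-2)+y\binom{x-2}{2}=y(y+1).
$$
The flip acts freely on $\cC_0$, so it also has $y(y+1)/2$ orbits there. Consequently there is a surjection $\cC_0\to\cA_0$ which commutes with the flip and is bijective on orbits. Its fibre over a fixed point of the flip is an orbit with two elements. Its other fibres are single points.

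Applying this map to every square gives an $H$-equivariant surjection
$$
\cA'\times\cC''\longrightarrow\cA'\times\cA''.
$$
This proves the second inequality. Equality holds if and only if each fibre lies in one $H$-orbit. This is the case if $H$ contains all flips.

Conversely, suppose that equality holds, and fix a square. Give its two blocks the same set of colours, and let the sets of colours be otherwise pairwise disjoint. This is possible since $x\ge n$. The fibre over this element of $\cA$ has two points, so its stabilizer in $H$ is not trivial. The only non-trivial permutation of the blocks which fixes it is the flip of the square. Hence this flip lies in $H$.

\emph{The third inequality.} By Lemma~\ref{lem:levels},
$$
|\cA/H|-E(x)=\frac1{|H|}\sum_{h\in H}(1-\varepsilon(h))\fix_{\cA}(h).
$$
All the numbers $\fix_{\cA}(h)$ are positive. So the difference is non-negative, and it vanishes if and only if (S3) holds.
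\end{proof}

\section{Pairs without heavy blocks}\label{sec:heavy}

We call a null block \emph{heavy} if it has at least three vertices and is adjacent to another null block.

\begin{theorem}\label{thm:heavy}
A reciprocal pair without heavy blocks is standard.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:balanced}, it is enough to show that the pair is balanced. We distribute the left-hand side of (\ref{eq:edges}) among the null blocks. The term of a null block and a complete block goes to the null block. Two adjacent null blocks both have size $2$, and each of them receives half of their term, namely $2$. The term of two complete blocks is not distributed.

A null block $B$ which is adjacent to a null block receives at least $2=|B|(|B|-1)$, with equality only if it is adjacent to no other block. Any other null block $B$ receives $|B|\,d(B)$. By Lemma~\ref{lem:tests}~b), this is at least $|B|(|B|-1)$, with equality only if $d(B)=|B|-1$.

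By (\ref{eq:edges}), equality holds for every null block and nothing is left undistributed. So adjacent null blocks form squares, the other null blocks satisfy $d(B)=|B|-1$, and no two complete blocks are adjacent.
\end{proof}

\begin{corollary}\label{cor:classes}
Conjecture~\ref{conj} holds in each of the following cases:
\begin{enumerate}
\item[{\rm 1)}] $\Gamma$ has no induced subgraph $K_{2,3}$;
\item[{\rm 2)}] $\Gamma$ is bipartite;
\item[{\rm 3)}] $G$ has no subgroup isomorphic to $S_3$, for example $G$ is nilpotent;
\item[{\rm 4)}] $G$ is transitive on the vertices.
\end{enumerate}
\end{corollary}

\begin{proof}
Let the pair be reciprocal. We show that there is no heavy block. Such a block gives an induced $K_{2,3}$ in $\Gamma$ and a subgroup $S_3$ in $T$. This settles 1) and 3).

If $\Gamma$ is bipartite, then $E(2)=N(2)>0$. By (\ref{eq:Eh}), a block with at least three vertices would make $E_h(2)$ vanish on every level. This settles 2).

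If $G$ is transitive and has a null block, then all blocks are null, have the same size $b$, and are adjacent to the same number $\delta$ of blocks. Equation~(\ref{eq:edges}) gives $\delta=2(b-1)/b$, which forces $b=2$.
\end{proof}

\begin{remark}
Case 1) includes chordal graphs, claw-free graphs (hence line graphs), outerplanar graphs and graphs without $4$-cycles. In case 2), the possible components are $K_1$, $K_2$, the stars $K_{1,2r}$ and the $4$-cycle, and the possible groups are given by Remark~\ref{rem:construction}. In particular, all reciprocal pairs on forests are determined.
\end{remark}

\section{Complete multipartite graphs}\label{sec:multipartite}

\begin{theorem}\label{thm:multipartite}
Let $\Gamma$ be a complete multipartite graph with at least two parts. The pair $(\Gamma,G)$ is reciprocal if and only if one of the following holds:
\begin{enumerate}
\item[{\rm 1)}] $\Gamma$ is the $4$-cycle and $G$ is dihedral of order $8$;
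\item[{\rm 2)}] $\Gamma$ is the join of $K_k$ and $r(k+1)$ independent vertices, where $k\ge1$ and $r\ge0$, and $G=S_k\times(S_{k+1}\wr K)$. Here $K$ is any subgroup of $S_r$ if $k$ is odd, and any subgroup of $A_r$ if $k$ is even.
\end{enumerate}
\end{theorem}

\begin{proof}
The pairs listed are exactly the connected standard pairs. So we have to show that a reciprocal pair is standard. By Corollary~\ref{cor:classes}, we may assume that there are at least three parts. Adjacent null blocks lie in different parts, each with at least two vertices. By Theorem~\ref{thm:heavy}, it therefore suffices to derive a contradiction from the assumption that two parts have at least two vertices.

Take a linear order of the vertices and cut it into maximal segments contained in one part. We call these segments, regarded as sets, \emph{runs}. The sequence of runs depends only on the induced orientation: the first run is the set of sources, the second is the set of sources of the remaining graph, and so on. Thus acyclic orientations correspond to ordered partitions of the vertices into runs, consecutive runs lying in different parts. An element of $G$ fixes an orientation if and only if it preserves every run.

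Suppose we are given $m\ge3$ runs, of which $r_i$ lie in the $i$-th part. They can be arranged in a circle, with neighbouring runs in different parts, if $2r_i\le m$ for all $i$. This follows from Dirac's theorem \cite{Di} that a graph with $m\ge3$ vertices and minimum degree at least $m/2$ has a Hamiltonian cycle. Adding one auxiliary run in a new part, we see that they can be arranged in a row if and only if $2r_i\le m+1$ for all $i$.

Now take the runs of an even orientation. Any arrangement of these runs in a row, and any arrangement of a refinement of them, is again even. By Lemma~\ref{lem:tests}~a), all these arrangements lie in one $G$-orbit. So they have the same number of runs, and they agree as to whether the runs in two given positions lie in the same part.

Number the parts so that $r_1$ is maximal and the second part has at least two vertices. If a run in the second part had more than one vertex, we could split it in two. Since $2r_2\le m$, the resulting $m+1$ runs could be arranged in a row, which is impossible. Hence $r_1\ge r_2\ge2$.

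Suppose that $2r_1=m+1$. Put the runs of the first part in the odd positions. The other runs can be put in the even positions in any order. Among them are two runs of the second part and a run of the third. So the runs in positions $2$ and $4$ can be chosen in the same part or in different parts, a contradiction.

Suppose that $2r_1\le m$. Cutting a circular arrangement gives a row whose ends lie in different parts. Now remove one run of the first part. The remaining $m-1$ runs can be arranged in a circle, because $2(r_1-1)\le m-1$ and $2r_i\le r_1+r_i\le m-1$ for $i\ne1$. Cut this circle so that the row begins with a run of the first part, and append the removed run. The ends of this row lie in the same part, again a contradiction.
\end{proof}

\section{Pairs with the parity condition}\label{sec:parity}

\begin{theorem}\label{thm:parity}
Let $(\Gamma,G)$ be a reciprocal pair, and let $G$ satisfy the parity condition.
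\begin{enumerate}
\item[{\rm a)}] Every component of $\Gamma$ which contains two adjacent null blocks is a complete bipartite graph.
\item[{\rm b)}] If $\Gamma$ is connected, or if it has no component $K_{p,q}$ with $p\ge2$ and $q\ge3$, then the pair is standard.
\item[{\rm c)}] If $G$ is generated by transpositions (in which case the parity condition is automatic), then the pair is standard.
\end{enumerate}
\end{theorem}

\begin{proof}
In a separated orientation, any two vertices of a block are joined by a directed path. So each block is linearly ordered, and so is the union of two adjacent blocks. An element $g$ of the stabilizer maps blocks to blocks and preserves these orders. A cycle of $\ell$ blocks of size $b$ therefore splits into $b$ cycles of $g$ of length $\ell$. Hence $\sgn(g)=\varepsilon(gT)=1$. Thus every separated orientation is even, and Lemma~\ref{lem:tests}~a) shows that
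\begin{equation}\label{eq:transitive}
G \mbox{ is transitive on the separated orientations.}
\end{equation}

Call a null block \emph{dominant} if it is strictly larger than every block adjacent to it. No two dominant blocks are adjacent. Let $\Gamma'$ be the subgraph induced on the non-dominant blocks. It is invariant under $G$.

\emph{Step 1: a construction of separated orientations.} Choose an ordering of the blocks of $\Gamma'$ and number the vertices in each block. List the first vertices of all these blocks in the chosen order, then the second vertices of those blocks which have one, and so on. We call these segments of the list \emph{rounds}, and the resulting order of the vertices of $\Gamma'$ a \emph{round order}.

Let $D$ be dominant. Its neighbours lie in $\Gamma'$ and divide the list into \emph{slots} numbered $0,\dots,d(D)$. Let $\mu$ be the largest size of a block adjacent to $D$. The neighbours of $D$ occupy $\mu$ rounds, and exactly $\mu-1$ slots lie between neighbours from consecutive rounds. By Lemma~\ref{lem:tests}~b), $\mu<|D|\le d(D)+1$. Insert the vertices of $D$ into distinct slots, using these $\mu-1$ slots and any others. Do this for every dominant block.

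The resulting orientation is separated. This is clear for the dominant blocks. A non-dominant null block $B$ is adjacent to a block $B'$ with $|B'|\ge|B|$. If $B'$ is not dominant, then its $i$-th or its $(i+1)$-th vertex lies between the $i$-th and the $(i+1)$-th vertex of $B$. If $B'$ is dominant, then the vertex inserted between rounds $i$ and $i+1$ does so.

\emph{Step 2: every dominant block $D$ satisfies $|D|=d(D)+1$.} The number of a slot is the indegree of the vertex inserted into it. If $|D|\le d(D)$, then we use some but not all of the optional slots of $D$. By changing this choice we change the sum of the indegrees of all vertices in dominant blocks. This sum is $G$-invariant, so this contradicts (\ref{eq:transitive}).

From now on we extend an arbitrary linear order of the vertices of $\Gamma'$ by filling all slots of all dominant blocks. The separation condition then holds automatically for the dominant blocks and for all blocks adjacent to them. Moreover, the orientation determines the order of the neighbours of each dominant block.

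\emph{Step 3: proof of} c). Let $G=T$. If two blocks $B$ and $B'$ of $\Gamma'$ were adjacent, a round order could make the first vertex of $B\cup B'$ lie in either of them. Since $T$ preserves each block, this would contradict (\ref{eq:transitive}). So every pair of adjacent blocks contains exactly one dominant block. By Step~2, the left-hand side of (\ref{eq:edges}) is the sum of $|D|(|D|-1)$ over the dominant blocks. Hence all null blocks are dominant. In particular, none is heavy, and Theorem~\ref{thm:heavy} applies.

\emph{Step 4: adjacent blocks of $\Gamma'$.} Let $G$ be general again. Given a separated orientation and adjacent blocks $B$, $B'$ of $\Gamma'$, count how often the block changes as one runs through $B\cup B'$ in order. Let $\alpha$ be the sum of these numbers over all pairs of adjacent blocks of $\Gamma'$. By (\ref{eq:transitive}), $\alpha$ does not depend on the orientation.

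Consider a round order. If $|B|=|B'|$, the number of changes is $2|B'|-1$. If $|B|>|B'|$, it is $2|B'|$ when $B$ precedes $B'$, and $2|B'|-1$ otherwise. Ordering the blocks once by decreasing and once by increasing size, we see that adjacent blocks of $\Gamma'$ have the same size.

Suppose that $B$ and $B'$ are adjacent blocks of $\Gamma'$ of size at least $2$. Take a round order in which $B$ is the first block and $B'$ the second, and exchange the first two vertices. This lowers the number of changes for $B$ and $B'$ by one and leaves it unchanged for all other pairs. So the new orientation is not separated.

The only gap between consecutive vertices of a block of $\Gamma'$ which has lost a vertex of $\Gamma'$ is the first gap of $B$. It still contains the first vertex of every block of $\Gamma'$ other than $B$ and $B'$. Hence $B$ is null and is adjacent to no block except $B'$. By symmetry, the same holds for $B'$. So $B\cup B'$ is a component of $\Gamma$, and it is complete bipartite. We call such components \emph{exceptional}.

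\emph{Step 5: proof of} a). By Step~4, a null block of $\Gamma'$ outside the exceptional components is adjacent to dominant blocks only. Keep a round order on the exceptional components. Then every linear order of the other vertices of $\Gamma'$ gives a separated orientation.

For a dominant block $D$, count how often the block changes as one runs through the neighbours of $D$ in order. Let $\beta$ be the sum of these numbers. By (\ref{eq:transitive}), $\beta$ does not depend on the order chosen. The summand for $D$ takes its least possible value exactly when each block adjacent to $D$ is an interval among the neighbours of $D$. This can be achieved for all $D$ at once. So it holds for every order.

Now consider a non-exceptional component with two adjacent null blocks. One of them is dominant, and the other one, say $C$, lies in $\Gamma'$. Let $D$ be any block adjacent to $C$. Then $D$ is dominant. If $D$ were adjacent to another block, we could put a vertex of that block between two vertices of $C$, contrary to what we have just shown. So every block adjacent to $C$ is null and is adjacent to $C$ only. The component is therefore complete bipartite, with $C$ as one side.

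\emph{Step 6: proof of} b). By a), a heavy block can only lie in a component $K_{p,q}$ with $p\ge2$ and $q\ge3$. If there is no such component, Theorem~\ref{thm:heavy} applies. If there is one and $\Gamma$ is connected, then $\Gamma$ is bipartite and Corollary~\ref{cor:classes} applies.
\end{proof}

The next statement needs no hypothesis on the pair.

\begin{corollary}\label{cor:levels}
A pair satisfies $N_1=E_1$ if and only if every component is a $k$-star. It satisfies $N_h=E_h$ on every level $h$ if and only if it is standard and has no squares.
\end{corollary}

\begin{proof}
The equation $N_1=E_1$ says that $(\Gamma,T)$ is reciprocal. By Theorems~\ref{thm:balanced} and~\ref{thm:parity}~c), this holds if and only if $(\Gamma,T)$ is standard. Since $T$ induces no flip, this means that every component is a $k$-star. In that case Lemma~\ref{lem:levels} and (\ref{eq:stars}) give $E_h=\varepsilon(h)N_h\ne0$ on every level.
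\end{proof}

\section{Examples}\label{sec:examples}

We first show that the question about forests of stars has a negative answer. Let $\Gamma$ consist of two copies of $K_{1,2}$ and three isolated vertices. Take the two leaves of each copy as a block, and let all other blocks have one vertex. Let
$$
H=\{(\sigma,\tau)\in S_2\times S_3:\ \sgn\sigma=\sgn\tau\},
$$
where $\sigma$ permutes the two copies and $\tau$ the isolated vertices. Remark~\ref{rem:construction} gives a standard pair with $n=9$ and $|G|=24$. With $u=x\binom x2$, its levels are as follows.
\begin{center}
\begin{tabular}{ccc}
\hline
$\tau$ & Number of levels & $N_h=E_h$\\
\hline
identity & $1$ & $u^2x^3$\\
transposition & $3$ & $ux^2$\\
$3$-cycle & $2$ & $u^2x$\\
\hline
\end{tabular}
\end{center}
This gives
\begin{align*}
P_{\Gamma,G}(x)&=x^4(x-1)(x^4-x^3+2x^2-2x+6),\\
F_G(x)&=x^4(x+1)(x^4+x^3+2x^2+2x+6).
\end{align*}

The pair is not a wreath product: the two kinds of components occur two and three times, so $\Gamma$ is not a union of several copies of one graph. It is not a direct product either. The only invariant splitting of $\Gamma$ separates the isolated vertices from the rest, and $G$ cannot exchange the two copies of $K_{1,2}$ without moving an isolated vertex. Since $\Gamma$ is neither connected nor edgeless, the pair cannot be obtained by these products from the pairs 1)--5) of Section~\ref{sec:pairs} and the $k$-stars of \cite{Ca}. Replacing each isolated vertex by a star $K_{1,4}$ gives an example without isolated vertices.

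A square shows that a reciprocal pair need not be reciprocal on each level. If $s$ is the flip and $y=\binom x2$, then
$$
N_1=y^2+y,\quad N_s=0,\qquad E_1=y^2,\quad E_s=y.
$$

Finally, we describe what our results leave open. A counterexample to Conjecture~\ref{conj} would have a heavy block and an odd cycle. In addition, it would either violate the parity condition, or be disconnected and have a component $K_{p,q}$ with $p\ge2$ and $q\ge3$.

The conditions of Lemma~\ref{lem:tests} alone cannot exclude such pairs. Take the direct product of $(K_{2,3},S_2\times S_3)$, of $(K_3,S_3)$, and of two disjoint edges $ab$, $cd$ with the group generated by the $4$-cycle $(a\,c\,b\,d)$. This pair satisfies a), b) and c) of that lemma, but
$$
\frac{N(x)}{E(x)}=\frac{x^3-x^2+4x}{x^3-x^2-4}.
$$
In (\ref{eq:edges}), the two edges make up exactly for the deficit of $K_{2,3}$. We have no argument which rules out a compensation of this kind in all coefficients at once.

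\begin{thebibliography}{9}

\bibitem{CJR} P.~J.~Cameron, B.~Jackson, J.~D.~Rudd: Orbit-counting polynomials for graphs and codes. Discrete Math. 308 (2008), 920--930.

\bibitem{CS} P.~J.~Cameron, J.~Semeraro: The cycle polynomial of a permutation group. Electron. J. Combin. 25 (2018); arXiv:1701.06954. (Numbering refers to the arXiv version.)

\bibitem{Ca} K.~Campbell: Group-graph reciprocal pairs. arXiv:2005.13566.

\bibitem{Di} G.~A.~Dirac: Some theorems on abstract graphs. Proc. London Math. Soc. (3) 2 (1952), 69--81.

\bibitem{EG} W.~Ebeling, S.~M.~Gusein-Zade: Mirror symmetry on levels of non-abelian Landau--Ginzburg orbifolds. Preprint, arXiv, 2022.

\bibitem{Ha} P.~Hanlon: The chromatic polynomial of an unlabeled graph. J. Combin. Theory Ser. B 38 (1985), 226--239.

\bibitem{Jo} K.~Jochemko: Order polynomials and P\'olya's enumeration theorem. Electron. J. Combin. 21 (2014); arXiv:1310.0838.

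\bibitem{St} R.~P.~Stanley: Acyclic orientations of graphs. Discrete Math. 5 (1973), 171--178.

\end{thebibliography}

\end{document}
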